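\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\unif}{p^{\mathrm{unif}}}
\allowdisplaybreaks

\begin{document}

\title{Every Strong Extractor Is a Multi-Instance Extractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $t$ users who hold arbitrarily correlated $n$-bit strings with joint min-entropy rate $\alpha$. Each user applies a randomness extractor to its own string, with an independent public seed. Guan, Wichs, and Zhandry showed that, for two code-based extractors, about an $\alpha$ fraction of the outputs are then jointly uniform given the seeds and all the other outputs. They asked whether the same is true of every seeded extractor. We prove that it is. For any strong $(k,\epsilon)$-extractor, the fraction of uniform outputs is at least $(\alpha n-\kappa)/(n-\kappa)$, where $\kappa=k+3\log(1/\epsilon)$, and the error is at most $5t\epsilon$. Converse results show that, for arbitrary extractors, $\kappa$ is optimal up to an additive term $O(\log(1/\epsilon))$ and the linear growth of the error with $t$ is unavoidable. The main tool is a comparison inequality: if some local functions turn the users' strings into jointly uniform strings of $k$ bits each, then all strong $(k,\epsilon)$-extractors produce jointly uniform outputs. This extends the distributed leftover hash lemma from universal hashing to arbitrary extractors.
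\end{abstract}

\section{Introduction}

Consider $t$ users with $n$-bit strings $X_1,\dots,X_t$, about which it is only known that their joint min-entropy is at least $\alpha nt$. User $i$ draws a public seed $S_i$ and computes a key $Y_i=\Ext(X_i,S_i)$. Some of the strings may be constant, so not all the keys can be secret. The best one can hope for is that about $\alpha t$ keys are jointly uniform, even for an adversary who sees all the seeds and all the remaining keys.

Guan, Wichs, and Zhandry \cite{GWZ} formalized this requirement as \emph{multi-instance randomness extraction}. Their motivation is an eavesdropper who observes the ciphertexts of many users, stores a function of them that fits in its memory, and later obtains the decryption keys. They proved the requirement for extractors built from Hadamard and Reed--Muller codes, and left open whether every seeded extractor satisfies it.

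The usual arguments do not answer this question. To prove that $Y_i$ is uniform given the other keys, one would condition on them. With $m$-bit keys, this may cost $(t-1)m$ bits of entropy, which exceeds the length of $X_i$ as soon as there are many users. Alternatively, one would order the users so that each string has high entropy given the previous ones \cite{CG,NZ}. Example~\ref{ex:rs} below shows that no such order need exist.

In this paper, we answer the question affirmatively. Our contributions are as follows.
\begin{enumerate}[(i)]
\item Every strong $(k,\epsilon)$-extractor is multi-instance extracting, for every number of users $t$, with error $5t\epsilon$. The fraction of uniform keys is at least $\alpha-(k+3\log(1/\epsilon))/n$. The conclusion is stronger than required in \cite{GWZ}: it still holds if the adversary is told which users are secure and is given the entire strings of all the others.
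\item No theorem that applies to all extractors can do much better. The entropy threshold is tight up to $O(\log(1/\epsilon))$ bits. For a constant fraction of secure users, the error is tight up to a constant factor.
\item The distributed leftover hash lemma holds for arbitrary strong extractors, with their entropy thresholds in place of the output lengths of the hash functions. We derive this from a comparison inequality that replaces the extractors, one at a time, by arbitrary deterministic functions with longer outputs. These functions appear only in the analysis.
\end{enumerate}
As a consequence, known extractors give explicit multi-instance extractors with error $\delta$ and seed length $O(\log(nt/\delta))$, regardless of the output length.

\subsection{Related work}

The closest work is \cite{GWZ}. Its proof is a compression argument that needs an additional property of the extractor, called hinting, which is verified there for the two code-based constructions. Dinur, Stemmer, Woodruff, and Zhou \cite{DSWZ} studied a closely related problem for $t$ independent uniform keys from which $\ell$ bits have leaked. They combined presampling with a variant of the leftover hash lemma to show that, for their hash-based scheme, only $O(\ell/n)$ keys are compromised. Both works treat particular extractors, whereas we assume nothing beyond the definition of a strong extractor.

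For universal hashing, joint extraction from correlated strings is governed by the distributed leftover hash lemma \cite{Wul,NW,CY}, \cite[Lemma~3]{Chou}. Our Lemma~\ref{lem:lhl} is a special case of that result. Its proof counts collisions, and therefore does not apply to a general extractor. This is a real restriction, since almost universal families need seeds of at least $\min(n-m,\,m+2\log(1/\epsilon))-O(1)$ bits \cite{Barak}, while extractors can have logarithmic seeds \cite{GUV}.

We select the secure users with the density-restoring partition of G\"o\"os, Pitassi, and Watson \cite{GPW}, see also \cite{GLMWZ,CDGS}. Decompositions of this kind also underlie \cite{DSWZ}. The fact that a fixed test is fooled by all but $2^k$ inputs of an extractor is the sampler view of extractors \cite{Zuc}. Replacing independent components one at a time is a classical device, used for instance in McDiarmid's comparison theorem for percolation \cite{McD}. The new ingredient is the replacement step of Lemma~\ref{lem:one}, whose cost does not depend on the information carried by the other users' outputs.

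\subsection{Paper organization}
Section~\ref{sec:not} fixes notation, Section~\ref{sec:prob} defines the problem, and Section~\ref{sec:res} states the results. The positive results are proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. Section~\ref{sec:enc} applies them to the encryption of chosen messages, and Section~\ref{sec:concl} concludes.

\section{Notation}\label{sec:not}

All alphabets are finite and logarithms are in base two. Let $\T\triangleq\{1,\dots,t\}$. For $\J\subseteq\T$, write $\J^c\triangleq\T\setminus\J$ and $X_\J\triangleq(X_i)_{i\in\J}$. For integers $(r_i)_{i\in\T}$, write $r_\J\triangleq\sum_{i\in\J}r_i$. The uniform distribution on the alphabet at hand is $\unif$. The variational distance is normalized as
\[
\V(p,q)\triangleq\tfrac12\|p-q\|_1=\max_{D}\big(\E_p[D]-\E_q[D]\big),
\]
where the maximum is over \emph{tests}, i.e., functions $D$ with values in $[0,1]$. The conditional min-entropy \cite{DORS} is
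\[
H_\infty(X|Z)\triangleq-\log\sum_z\max_x p_{XZ}(x,z),
\]
and $H_\infty(X)$ corresponds to a constant $Z$.

\section{Problem statement}\label{sec:prob}

\begin{defn}[Strong extractor \cite{NZ}]
A function $\Ext:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ is a strong $(k,\epsilon)$-extractor if
\[
\V(p_{S\,\Ext(X,S)},\unif)\le\epsilon
\]
whenever $H_\infty(X)\ge k$ and $S$ is uniform and independent of~$X$.
\end{defn}
Throughout, $0<\epsilon<1$ and $k$ is an integer with $0\le k\le n-1$. A non-integer threshold can be rounded up.

The model is as follows.
\begin{itemize}
\item User $i\in\T$ holds $X_i\in\{0,1\}^{n_i}$ and an adversary holds $Z$. The joint distribution of $(X_\T,Z)$ is arbitrary.
\item The seeds $S_1,\dots,S_t$ are uniform, mutually independent, and independent of $(X_\T,Z)$.
\item User $i$ computes $Y_i\triangleq\Ext_i(X_i,S_i)$, where $\Ext_i$ is a strong $(k_i,\epsilon_i)$-extractor.
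\end{itemize}
We drop the index $i$ from the parameters when all the users apply the same extractor. Let $\I\subseteq\T$ be a random set such that $(X_\T,Z,\I)$ is independent of the seeds. We denote by $Y_\T^{\I}$ the tuple obtained from $Y_\T$ by replacing each $Y_i$, $i\in\I$, with a fresh independent uniform string.

\begin{defn}[Multi-instance extraction \cite{GWZ}]\label{def:mi}
$\Ext$ is $(t,\alpha,\beta,\delta)$-multi-instance extracting if, for every $X_\T$ with $H_\infty(X_\T)\ge\alpha nt$, there is a random set $\I$, jointly distributed with $X_\T$, such that $|\I|\ge\beta t$ always and
\[
\V\big(p_{S_\T Y_\T},\,p_{S_\T Y_\T^{\I}}\big)\le\delta .
\]
\end{defn}

For $t=1$ and $0<\beta\le1$, this is the definition of a strong extractor for min-entropy $\alpha n$ with error $\delta$. The question is whether this necessary condition for one user is also sufficient for many.

\begin{ex}\label{ex:rs}
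Let $t\le2^n$ be even, and let $X_\T$ be a uniform codeword of a Reed--Solomon code of length $t$ and dimension $t/2$ over $\mathbb{F}_{2^n}$. Then $H_\infty(X_\J)\ge n|\J|/2$ for every $\J$. However, in any order, the last $t/2$ strings are determined by the first $t/2$. Corollary~\ref{cor:dense} shows that all $t$ keys are nevertheless jointly uniform, up to error $4t\epsilon$, for any extractor with $k+2\log(1/\epsilon)\le n/2$.
\end{ex}

\section{Results}\label{sec:res}

\subsection{Joint uniformity of all the keys}

Our first result compares the extractors with arbitrary local functions.

\begin{thm}[Comparison inequality]\label{th:comp}
For any integers $r_i\ge0$ and any functions $h_i:\{0,1\}^{n_i}\to\{0,1\}^{r_i}$, $i\in\T$,
\begin{align*}
\V(p_{S_\T Y_\T},\unif)&\le\V\big(p_{h_1(X_1)\cdots h_t(X_t)},\unif\big)\\
&\quad+\sum_{i\in\T}\epsilon_i\big(1+2^{k_i+1-r_i}\big).
\end{align*}
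\end{thm}
\begin{proof}
See Section~\ref{sec:pcomp}.
\end{proof}

The functions $h_i$ may depend on the distribution of $X_\T$, and the users need not know them. Choosing them at random gives the following.

\begin{thm}[Distributed extraction]\label{th:dist}
For any integers $r_i\ge0$, $i\in\T$,
\begin{align*}
\V(p_{ZS_\T Y_\T},p_Z\unif)&\le\sum_{i\in\T}\epsilon_i\big(1+2^{k_i+1-r_i}\big)\\
&\quad+\frac12\sqrt{\sum_{\emptyset\ne\J\subseteq\T}2^{r_\J-H_\infty(X_\J|Z)}}.
\end{align*}
\end{thm}
\begin{proof}
See Section~\ref{sec:pdist}.
\end{proof}

For $r_i=k_i$, the first sum is $3\sum_i\epsilon_i$, and the second term is the bound of the distributed leftover hash lemma for output lengths $k_i$.

\begin{cor}\label{cor:dense}
Suppose that all the users apply the same strong $(k,\epsilon)$-extractor, and let $\Delta\triangleq\V(p_{ZS_\T Y_\T},p_Z\unif)$.
\begin{enumerate}[(i)]
\item If $H_\infty(X_\J|Z)\ge(k+2\log(1/\epsilon))|\J|$ for all $\J\subseteq\T$, then $\Delta\le4t\epsilon$.
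\item If $H_\infty(X_\J|Z)\ge k|\J|$ for all $\J\subseteq\T$, then $\Delta\le6(t^2\epsilon)^{1/3}$.
\end{enumerate}
\end{cor}
\begin{proof}
See Section~\ref{sec:pdist}.
\end{proof}

\subsection{Multi-instance extraction}

We now assume only a bound on the joint min-entropy.

\begin{thm}[Achievability]\label{th:main}
Let $\Ext$ be a strong $(k,\epsilon)$-extractor with $\kappa\triangleq k+3\log(1/\epsilon)<n$, and suppose that $H_\infty(X_\T|Z)\ge nt-\ell$. There is a set $\I\subseteq\T$, which is a function of $(X_\T,Z)$, such that
\[
|\I^c|\le\frac{\ell}{n-\kappa}
\]
always holds and, with $Q\triangleq(Z,\I,X_{\I^c})$,
\[
\V\big(p_{QS_\T Y_\T},\,p_{QS_\T Y_\T^{\I}}\big)\le5t\epsilon.
\]
The set $\I$ depends on $\Ext$ only through $(n,k,\epsilon)$.
\end{thm}
\begin{proof}
See Section~\ref{sec:pmain}.
\end{proof}

Taking $Z$ constant and $\ell=(1-\alpha)nt$, and discarding $Q$, answers the question of \cite{GWZ}.

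\begin{cor}\label{cor:mi}
For every $t\ge1$ and every $\alpha\in(\kappa/n,1]$, every strong $(k,\epsilon)$-extractor is $(t,\alpha,\beta,5t\epsilon)$-multi-instance extracting with
\[
\beta=\frac{\alpha n-\kappa}{n-\kappa}\ge\alpha-\frac{\kappa}{n}.
\]
\end{cor}

For every constant $\gamma>0$, Guruswami, Umans, and Vadhan \cite{GUV} give explicit strong $(k,\epsilon)$-extractors with $m$ output bits, seed length $O(\log(n/\epsilon))$, and $k\le(1+\gamma)m+O(\log(n/\epsilon))$. Setting $\epsilon=\delta/(5t)$ in Corollary~\ref{cor:mi} yields the following.

\begin{cor}[Short seeds]\label{cor:exp}
For every constant $\gamma>0$ and all $n$, $m\le n$, $t$, and $\delta\in(0,1)$, there is an explicit function with $m$ output bits and seed length $O(\log(nt/\delta))$ that is $(t,\alpha,\beta,\delta)$-multi-instance extracting for all $\alpha\le1$, with
\[
\beta=\alpha-\frac{(1+\gamma)m+O(\log(nt/\delta))}{n}.
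\]
\end{cor}

The next theorem shows that Corollary~\ref{cor:mi} is close to the best statement that holds for all extractors.

\begin{thm}[Converse]\label{th:conv}
Let $\epsilon\le1/2$ and $1\le m\le k-2\log(1/\epsilon)$, and define $\kappa'\triangleq k-\lceil\log(1/\epsilon)\rceil-1$.
\begin{enumerate}[(i)]
\item There is a strong $(k,\epsilon)$-extractor with $m$ output bits that, for $\alpha\in[\kappa'/n,1]$ and $\delta<1/2$, is $(t,\alpha,\beta,\delta)$-multi-instance extracting only if
\[
\beta t\le\left\lceil t\,\frac{\alpha n-\kappa'}{n-\kappa'}\right\rceil.
\]
\item There is a strong $(k,\epsilon)$-extractor with $m$ output bits that, for $\alpha\le1$, is $(t,\alpha,\beta,\delta)$-multi-instance extracting only if
\[
\delta\ge1-(1-\epsilon/8)^{\beta t}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
See Section~\ref{sec:conv}.
\end{proof}

The bound in (i) has the form of Corollary~\ref{cor:mi}, with $\kappa-\kappa'\le4\log(1/\epsilon)+2$. The bound in (ii) is $\Omega(\min(1,\beta t\epsilon))$.

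Independence of the seeds cannot be dropped either. Suppose that all the users share one seed, that $\Ext$ is $\mathbb{F}_2$-linear in its first argument, and that $X_\T$ is uniform subject to $X_1\oplus\dots\oplus X_t=0$. Then $\alpha=1-1/t$, yet the keys sum to zero. Replacing any nonempty set of them by uniform strings is thus detected with advantage at least $1/2$.

\section{Achievability proofs}\label{sec:ach}

\subsection{Proof of Theorem \ref{th:comp}}\label{sec:pcomp}

We first treat one user. The following lemma converts a test for the output of the extractor into a test for the output of $h$. The new test accepts \emph{every} input almost as often as the old one, and accepts a uniform string only slightly more often.

\begin{lem}\label{lem:one}
Let $\Ext$ be a strong $(k,\epsilon)$-extractor, let $h:\{0,1\}^n\to\{0,1\}^r$ be any function, and let $D$ be a test on $\{0,1\}^{d+m}$. There is a test $D'$ on $\{0,1\}^r$ such that
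\begin{align}
\E[D(S,\Ext(x,S))]&\le D'(h(x))+\epsilon\quad\text{for all }x,\label{eq:one1}\\
\E[D'(\bar W)]&\le\E[D(\bar V)]+\epsilon\,2^{k+1-r},\label{eq:one2}
\end{align}
where $S$, $\bar V$, $\bar W$ are uniform on $\{0,1\}^d$, $\{0,1\}^{d+m}$, $\{0,1\}^r$, respectively.
\end{lem}
\begin{proof}
Define $\mu\triangleq\E[D(\bar V)]$ and
\[
\psi(x)\triangleq\E[D(S,\Ext(x,S))]-\mu.
\]
The uniform distribution on a set $\G\subseteq\{0,1\}^n$ of size $2^k$ has min-entropy $k$. Hence, for every such set,
\begin{equation}\label{eq:flat}
\Big|\sum_{x\in\G}\psi(x)\Big|\le\epsilon2^k.
\end{equation}
It follows that the disjoint sets $\G_+\triangleq\{x:\psi(x)>\epsilon\}$ and $\G_-\triangleq\{x:\psi(x)<-\epsilon\}$ each have fewer than $2^k$ elements. Since $2^n\ge2^{k+1}$, we can choose a set $\G$ of size $2^k$ that contains $\G_+$ and avoids $\G_-$. Then
\begin{equation}\label{eq:mass}
\sum_{x\in\G_+}(\psi(x)-\epsilon)\stackrel{(a)}{\le}\sum_{x\in\G}(\psi(x)+\epsilon)\stackrel{(b)}{\le}\epsilon2^{k+1},
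\end{equation}
where $(a)$ holds because $\psi+\epsilon\ge0$ on $\G$, and $(b)$ holds by \eqref{eq:flat}.

For $w\in\{0,1\}^r$, define
\[
D'(w)\triangleq\mu+\max\big(\{0\}\cup\{\psi(x)-\epsilon:h(x)=w\}\big).
\]
We have $0\le\mu\le D'\le1$, because $\mu+\psi\le1$. Inequality \eqref{eq:one1} holds by construction. Finally, $D'(w)-\mu$ is at most the sum of $\psi(x)-\epsilon$ over those $x\in\G_+$ with $h(x)=w$. Summing over $w$ and using \eqref{eq:mass} gives \eqref{eq:one2}.
\end{proof}

For $i\in\T$, let $V_i\triangleq(S_i,Y_i)$ and $W_i\triangleq h_i(X_i)$. For $0\le j\le t$, define
\[
\Delta_j\triangleq\V\big(p_{W_1\cdots W_jV_{j+1}\cdots V_t},\unif\big).
\]
The two distances in Theorem~\ref{th:comp} are $\Delta_0$ and $\Delta_t$.

Fix $j\in\T$ and let
\[
C\triangleq(W_1,\dots,W_{j-1},V_{j+1},\dots,V_t).
\]
Then $\Delta_{j-1}=\V(p_{CV_j},\unif)$ and $\Delta_j=\V(p_{CW_j},\unif)$. Since $C$ is a function of $X_\T$ and $(S_i)_{i>j}$, the seed $S_j$ is independent of $(X_j,C)$.

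Let $\bar C$, $\bar V$, $\bar W$ be independent and uniform on the alphabets of $C$, $V_j$, $W_j$, and let $D(c,v)$ be a test that attains $\Delta_{j-1}$. For each $c$, apply Lemma~\ref{lem:one} to $\Ext_j$, $h_j$, and $D(c,\cdot)$, and call the resulting test $D'(c,\cdot)$. With $\eta_j\triangleq\epsilon_j(1+2^{k_j+1-r_j})$, we have
\begin{align*}
\Delta_{j-1}&=\E[D(C,V_j)]-\E[D(\bar C,\bar V)]\\
&\stackrel{(a)}{\le}\E[D'(C,W_j)]+\epsilon_j-\E[D(\bar C,\bar V)]\\
&\stackrel{(b)}{\le}\E[D'(C,W_j)]-\E[D'(\bar C,\bar W)]+\eta_j\\
&\stackrel{(c)}{\le}\Delta_j+\eta_j,
\end{align*}
where $(a)$ holds by conditioning on $(X_j,C)$, under which $S_j$ is still uniform, and applying \eqref{eq:one1}, $(b)$ holds by conditioning on $\bar C$ and applying \eqref{eq:one2}, and $(c)$ holds because $D'$ is a test. Summing over $j\in\T$ proves the theorem.

Note that $(a)$ requires no entropy in $X_j$ given $C$, because \eqref{eq:one1} holds for every $x$. The few inputs on which the extractor fails are paid for in $(b)$, under the uniform distribution.

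\subsection{Proofs of Theorem \ref{th:dist} and Corollary \ref{cor:dense}}\label{sec:pdist}

We use the distributed leftover hash lemma for fully random functions.

\begin{lem}[{See \cite[Lemma~3]{Chou}}]\label{lem:lhl}
For $i\in\T$, let $F_i$ be uniform among all functions $\{0,1\}^{n_i}\to\{0,1\}^{r_i}$, with $F_1,\dots,F_t,X_\T$ independent. Then, on average over the functions,
\begin{multline*}
\E_{F_\T}\big[\V(p_{F_1(X_1)\cdots F_t(X_t)|F_\T},\unif)\big]\\
\le\frac12\sqrt{\sum_{\emptyset\ne\J\subseteq\T}2^{r_\J-H_\infty(X_\J)}}.
\end{multline*}
\end{lem}
\begin{proof}
See Appendix~\ref{app:lhl}.
\end{proof}

Fix $z$ with $p_Z(z)>0$. Given $Z=z$, the seeds remain uniform and independent of $X_\T$. Apply Theorem~\ref{th:comp} to $p_{X_\T|Z=z}$ for each realization of $F_\T$, and average using Lemma~\ref{lem:lhl}. This gives
\begin{multline*}
\V(p_{S_\T Y_\T|Z=z},\unif)\le\sum_{i\in\T}\eta_i\\
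+\frac12\sqrt{\sum_{\emptyset\ne\J\subseteq\T}2^{r_\J}\max_{x_\J}p_{X_\J|Z}(x_\J|z)}.
\end{multline*}
Theorem~\ref{th:dist} follows by averaging over $z$ and by concavity of the square root.

For Corollary~\ref{cor:dense}, we use that, when $0\le tu\le1$,
\begin{equation}\label{eq:binom}
\sum_{\emptyset\ne\J\subseteq\T}u^{|\J|}=(1+u)^t-1\le e^{tu}-1\le2tu.
\end{equation}

In (i), we may assume $t\epsilon\le1$. Take $r_i=k$ in Theorem~\ref{th:dist} and $u=\epsilon^2$ in \eqref{eq:binom}. Then $\Delta\le3t\epsilon+\frac12\sqrt{2t}\,\epsilon\le4t\epsilon$.

In (ii), let $\theta\triangleq(t^2\epsilon)^{1/3}$, which we may assume to be at most one, and let $j\triangleq\lceil\log(t/\theta^2)\rceil$. Then
\[
t\epsilon(1+2^{j+1})\le t\epsilon+4t^2\epsilon/\theta^2\le5\theta.
\]
If $j\le k$, take $r_i=k-j$ in Theorem~\ref{th:dist} and $u=2^{-j}\le\theta^2/t$ in \eqref{eq:binom} to obtain $\Delta\le6\theta$. If $j>k$, apply Theorem~\ref{th:comp} with $r_i=0$, conditionally on each value of $Z$, to obtain $\Delta\le t\epsilon(1+2^{k+1})\le5\theta$.

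\subsection{Proof of Theorem \ref{th:main}}\label{sec:pmain}

We split the source into cells. In each cell, a few strings are constant and the others satisfy the hypothesis of Corollary~\ref{cor:dense}(i). The following lemma is the partition of \cite{GPW}, written for non-uniform sources with side information.

\begin{lem}\label{lem:part}
Let $\nu\ge0$ and $\lambda>0$ satisfy $\nu+\lambda<n$, and suppose that $H_\infty(X_\T|Z)\ge nt-\ell$. The support of $(X_\T,Z)$ can be partitioned into cells $c$, each with a set $\B_c\subseteq\T$, such that:
\begin{enumerate}[(i)]
\item $Z$ and $X_{\B_c}$ are constant on $c$.
\item Conditioned on $c$, every $\J\subseteq\T\setminus\B_c$ satisfies $H_\infty(X_\J)\ge\nu|\J|$.
\item The cells with $|\B_c|>\ell/(n-\nu-\lambda)$ have total probability at most $2^{-\lambda}$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:part}.
\end{proof}

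Apply Lemma~\ref{lem:part} with $\lambda\triangleq\log(1/\epsilon)$ and $\nu\triangleq k+2\lambda$, so that $\nu+\lambda=\kappa$. Call a cell \emph{good} if $|\B_c|\le\ell/(n-\kappa)$. Set $\I\triangleq\T\setminus\B_c$ on a good cell $c$, and $\I\triangleq\T$ on the other cells. The bound on $|\I^c|$ then always holds. By Property~(i), $Q$ is a function of the cell.

Condition on a good cell $c$. The seeds remain uniform and independent of $X_\T$. Since $X_{\I^c}$ is constant, $(S_{\I^c},Y_{\I^c})$ is a function of $S_{\I^c}$, and is thus independent of $(S_\I,Y_\I)$. Hence,
\[
\V\big(p_{S_\T Y_\T|c},p_{S_\T Y_\T^\I|c}\big)=\V(p_{S_\I Y_\I|c},\unif)\le4|\I|\epsilon,
\]
where the inequality holds by Property~(ii) and by Corollary~\ref{cor:dense}(i) applied to the users in $\I$. Finally,
\begin{align*}
\V\big(p_{QS_\T Y_\T},p_{QS_\T Y_\T^\I}\big)
&\stackrel{(a)}{\le}\sum_c\mathbb{P}[c]\,\V\big(p_{S_\T Y_\T|c},p_{S_\T Y_\T^\I|c}\big)\\
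&\stackrel{(b)}{\le}4t\epsilon+\epsilon\le5t\epsilon,
\end{align*}
where $(a)$ holds by the data processing inequality, and $(b)$ holds because, by Property~(iii), the cells that are not good have total probability at most $\epsilon$.

\section{Converse proofs}\label{sec:conv}

Let $\Ext_0$ be a universal hash family from $n$ to $m$ bits, indexed by the seed, e.g., the family of all linear maps. By the leftover hash lemma \cite{HILL}, its error on sources of min-entropy $k$ is at most $\frac12 2^{(m-k)/2}\le\epsilon/2$. Let $b\triangleq\lceil\log(1/\epsilon)\rceil+1$, so that
\[
\epsilon/4<2^{-b}\le\epsilon/2\quad\text{and}\quad\kappa'=k-b\ge0.
\]

\subsection{Proof of Theorem \ref{th:conv}(i)}

Fix $\G\subseteq\{0,1\}^n$ of size $2^{\kappa'}$. Define $\Ext(x,s)\triangleq0^m$ for $x\in\G$, and $\Ext(x,s)\triangleq\Ext_0(x,s)$ otherwise. A source of min-entropy $k$ falls in $\G$ with probability at most $2^{-b}\le\epsilon/2$. Hence, $\Ext$ is a strong $(k,\epsilon)$-extractor.

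Let $a\triangleq\lceil t(\alpha n-\kappa')/(n-\kappa')\rceil\in\{0,\dots,t\}$. Take independent strings, with $X_i$ uniform on $\{0,1\}^n$ for $i\le a$ and uniform on $\G$ for $i>a$. Then
\[
H_\infty(X_\T)=t\kappa'+a(n-\kappa')\ge\alpha nt.
\]
The event that all the keys with index $i>a$ are zero has probability one for $Y_\T$. If $\beta t>a$, then $\I$ always contains such an index, so the same event has probability at most $2^{-m}\le1/2$ for $Y_\T^\I$. Therefore, $\delta\ge1/2$.

\subsection{Proof of Theorem \ref{th:conv}(ii)}

Append $b$ bits to the seed, and call the seed \emph{null} if these bits are all zero. Let $\Ext$ output $0^m$ on null seeds and agree with $\Ext_0$ otherwise. Its error is at most $\epsilon/2+2^{-b}\le\epsilon$.

Take any source, e.g., the uniform one, and consider the event that some user has a null seed and a nonzero key. It has probability zero for $Y_\T$. For $Y_\T^\I$, given $(X_\T,\I)$, each user in $\I$ triggers it independently with probability $2^{-b}(1-2^{-m})\ge\epsilon/8$. Since $|\I|\ge\beta t$, we obtain $\delta\ge1-(1-\epsilon/8)^{\beta t}$.

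\section{Extension to chosen messages}\label{sec:enc}

We now return to the application that motivated \cite{GWZ}. We use the extractor-based encryption scheme considered in \cite{Dzi,GWZ}, with an arbitrary extractor.

\subsection{Problem statement}

User $i$ has a uniform key $(S_i,K_i)\in\{0,1\}^d\times\{0,1\}^m$. To encrypt $M_i\in\{0,1\}^m$, it draws a uniform $X_i\in\{0,1\}^n$ and sends $(X_i,A_i)$, where
\[
A_i\triangleq\Ext(X_i,S_i)\oplus K_i\oplus M_i.
\]
All these random choices are independent. A computationally unbounded adversary sees all the ciphertexts and stores $\ell$ bits $L$, which are an arbitrary randomized function of $(X_\T,A_\T)$. It then receives all the keys, so that its view is $(L,S_\T,K_\T)$.

\subsection{Results}

\begin{thm}\label{th:enc}
Let $\Ext$ be a strong $(k,\epsilon)$-extractor with $\kappa=k+3\log(1/\epsilon)<n$. For every adversary, there is a simulator that selects at most $\ell/(n-\kappa)$ users independently of the messages, reads only their messages, and outputs a view. For every value of $M_\T$, this view is within variational distance $5t\epsilon$ of the real one.
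\end{thm}
\begin{proof}
Fix $M_\T$. Since $K_\T$ is uniform, $X_\T$, $A_\T$, and $S_\T$ are independent and uniform, and $K_i=A_i\oplus Y_i\oplus M_i$. Let $Z\triangleq(A_\T,L)$. The distribution of $(X_\T,Z)$ does not depend on $M_\T$, and $(X_\T,Z)$ is independent of $S_\T$. Moreover, $p_{X_\T Z}\le2^{-nt-mt}$ and $Z$ takes at most $2^{mt+\ell}$ values, so $H_\infty(X_\T|Z)\ge nt-\ell$.

The simulator samples $(X_\T,Z,S_\T)$ and computes the set $\I$ of Theorem~\ref{th:main}. For $i\notin\I$, it reads $M_i$ and sets $K_i\triangleq A_i\oplus Y_i\oplus M_i$. For $i\in\I$, it draws $K_i$ uniformly. The real view is a function of $(Z,S_\T,Y_\T)$, and the simulated view is distributed as the same function of $(Z,S_\T,Y_\T^\I)$. The claim follows from Theorem~\ref{th:main}.
\end{proof}

An adversary can read $\lfloor\ell/(n+m)\rfloor$ messages by storing whole ciphertexts. Hence, the number of compromised users in Theorem~\ref{th:enc} is asymptotically optimal when $m$ and $\kappa$ are $o(n)$ and $\ell/n\to\infty$ with $\ell\le nt$. With the extractors of \cite{GUV} and error $\delta$, each key has only $m+O(\log(nt/\delta))$ bits.

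\section{Concluding remarks}\label{sec:concl}

We showed that multi-instance extraction requires no property beyond that of being a strong extractor. The price is a factor $O(t)$ in the error and $O(\log(1/\epsilon))$ bits of entropy per user. The proof separates the extractor from the source. The extractor enters only through Lemma~\ref{lem:one}, and the correlations between the users enter only through the analysis of random hashing and the partition into cells.

Two questions remain. First, the optimal threshold in Corollary~\ref{cor:mi} is only located between $k-\lceil\log(1/\epsilon)\rceil-1$ and $k+3\log(1/\epsilon)$. Second, our results concern classical side information. Both the maximum in Lemma~\ref{lem:one} and the partition in Lemma~\ref{lem:part} would need substitutes for an adversary with quantum storage.

\appendices

\section{Proof of Lemma \ref{lem:lhl}}\label{app:lhl}

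Let $X'_\T$ be an independent copy of $X_\T$. For fixed functions $f_\T$, let $v(f_\T)$ be the distance of $(f_i(X_i))_{i\in\T}$ from uniform. The Cauchy--Schwarz inequality gives
\[
4v(f_\T)^2+1\le2^{r_\T}\,\mathbb{P}\big[f_i(X_i)=f_i(X_i'),\ \forall i\in\T\big].
\]
Hence,
\begin{align*}
4\,\E[v(F_\T)^2]+1&\stackrel{(a)}{\le}\E\Big[\prod_{i\in\T}\big(1+2^{r_i}\mathbf{1}\{X_i=X_i'\}\big)\Big]\\
&=\sum_{\J\subseteq\T}2^{r_\J}\,\mathbb{P}[X_\J=X'_\J]\\
&\stackrel{(b)}{\le}1+\sum_{\emptyset\ne\J\subseteq\T}2^{r_\J-H_\infty(X_\J)},
\end{align*}
where $(a)$ holds because the $F_i$ are independent and $\mathbb{P}[F_i(x)=F_i(x')]\le2^{-r_i}+\mathbf{1}\{x=x'\}$, and $(b)$ holds because a collision probability is at most the largest point probability. Jensen's inequality completes the proof.

\section{Proof of Lemma \ref{lem:part}}\label{app:part}

Fix $z$ with $p_Z(z)>0$. For a set $\mathcal{R}$ of values of $X_\T$, write $p_z(\mathcal{R})\triangleq\mathbb{P}[X_\T\in\mathcal{R},Z=z]$. Let $w_z\triangleq\max_xp_{X_\T Z}(x,z)$. By hypothesis,
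\begin{equation}\label{eq:w}
\sum_zw_z\le2^{\ell-nt}.
\end{equation}
Note also that $\ell\ge0$, since $H_\infty(X_\T|Z)\le nt$.

Initialize $\mathcal{R}$ as the support of $p_{X_\T|Z=z}$. While $\mathcal{R}$ is nonempty, choose an inclusion-maximal set $\B\subseteq\T$ for which some value $a$ satisfies
\begin{equation}\label{eq:heavy}
p_z(\{x\in\mathcal{R}:x_\B=a\})\ge2^{-\nu|\B|}p_z(\mathcal{R}).
\end{equation}
Such a set exists because $\B=\emptyset$ qualifies. Let $\mathcal{C}\triangleq\{x\in\mathcal{R}:x_\B=a\}$, create the cell $c\triangleq\mathcal{C}\times\{z\}$ with $\B_c\triangleq\B$, and remove $\mathcal{C}$ from $\mathcal{R}$. Since $\mathcal{C}$ is nonempty, the procedure terminates. Property~(i) holds by construction.

Let $\J\subseteq\T\setminus\B$ be nonempty. By maximality of $\B$, every value $a'$ satisfies
\[
p_z(\{x\in\mathcal{C}:x_\J=a'\})<2^{-\nu(|\B|+|\J|)}p_z(\mathcal{R}).
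\]
Dividing by \eqref{eq:heavy} gives Property~(ii).

Call a cell \emph{large} if $|\B_c|>\ell/(n-\nu-\lambda)$. Suppose that a large cell is created for $z$, and let $(\mathcal{R},\B,\mathcal{C})$ refer to the first step at which this happens. All the large cells for $z$ are contained in $\mathcal{R}\times\{z\}$, and
\begin{align*}
p_z(\mathcal{R})&\stackrel{(a)}{\le}2^{\nu|\B|}p_z(\mathcal{C})\\
&\stackrel{(b)}{\le}2^{nt-(n-\nu)|\B|}w_z\\
&\stackrel{(c)}{\le}2^{nt-\ell-\lambda}w_z,
\end{align*}
where $(a)$ holds by \eqref{eq:heavy}, $(b)$ holds because $|\mathcal{C}|\le2^{n(t-|\B|)}$, and $(c)$ holds because $(n-\nu-\lambda)|\B|>\ell$ and $|\B|\ge1$. Summing over $z$ and using \eqref{eq:w} gives Property~(iii).

\end{document}
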